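# Nonadditive entropy and full separability of Werner-Popescu-like states of $N^n$-system with an arbitrary pure component

Claude

*Autonomous unpublished manuscript*

Full separability of an $n$-partite $N$-level system is studied near the maximally mixed state. A sufficient condition in terms of the Tsallis entropy is derived and shown to be optimal up to a constant factor. It fixes the radius of the largest separable ball within a factor $4/3$ for all local dimensions, closing an exponential gap for $N\ge3$. The separability threshold of the Werner-Popescu-like state, which is of order $N^{-n}$ for a GHZ pure component, is then found for almost every pure component. It equals $(N^2+N-1)^{-n/2}$ up to a factor of order $\sqrt{n\ln n}$, and lies exponentially below the range detected by any conditional entropy. Finally, both bounds on the smallest possible threshold are improved exponentially. For qubits, this threshold lies between $5.997^{-n/2}$ and $(16/3)^{-n/2}$, up to polynomial factors.

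## I. INTRODUCTION

Nonadditive entropies have long been used to locate the boundary between separable and entangled states. The usual choice is the Tsallis entropy

$$S_q[\hat\rho]=\frac{\mathrm{Tr}\,\hat\rho^{\,q}-1}{1-q}\qquad(q>0),\tag{1}$$

together with its conditional form $S_q(B|A)=[S_q(A,B)-S_q(A)]/[1+(1-q)S_q(A)]$ [1,2]. A standard test case is the Werner-Popescu-like state of $n$ parties with $N$ levels each,

$$\hat\rho_x=\frac{1-x}{D}\,I+x\,|\Psi\rangle\langle\Psi|\qquad(D=N^n,\ 0\le x\le1).\tag{2}$$

Throughout, *separable* means a mixture of $n$-fold product states, and *entangled* means not separable. We write $x_c(\Psi)$ for the largest $x$ at which $\hat\rho_x$ is separable.

In Ref. [1], Abe took $\Psi$ to be the Greenberger-Horne-Zeilinger (GHZ) state $N^{-1/2}\sum_k|k\rangle^{\otimes n}$. He showed that the zero of the conditional entropy tends, as $q\to\infty$, to

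$$x_c(\mathrm{GHZ})=\frac1{1+N^{n-1}},\tag{3}$$

which is the exact threshold [3]. The sandwiched conditional entropy gives the same value [4].

Much less is known for general $\Psi$. The smallest threshold, $x_{\min}=\inf_\Psi x_c(\Psi)$, has been studied since the debate on entanglement in NMR computing [5-7]. Its best lower bounds come from the radius $r_n$ of the separable ball. This is the largest $r$ such that $I+\Delta$ is an unnormalized separable state for every Hermitian $\Delta$ with $\|\Delta\|_2=(\mathrm{Tr}\,\Delta^2)^{1/2}\le r$. Gurvits and Barnum proved that $r_2=1$ in all dimensions [8], and that [9]

$$r_n^2\ge\frac{N^n}{(2N-1)^{n-2}(N^2-1)+1}.\tag{4}$$

For qubits, the exponent in Eq. (4) is optimal [10], and Hildebrand determined $r_n$ up to a constant [11,12]. For $N\ge3$, an exponential gap between $[N/(2N-1)]^{n/2}$ and $(2/3)^{n/2}$ was left open in Refs. [9,10].

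In the other direction, states of GHZ type give $x_{\min}=O(N^{-n})$ [7]. The strongest bound known to us follows from recent work of Slote, Volberg, and Zhang [13]. For even $n$, they construct a traceless $n$-qubit operator $H$ that is bounded by one on product states and has an eigenvalue at least of order $(9/2)^{n/2}$. Using $I-H$ as a witness on two levels of each party gives $x_{\min}=O(N^{-n}(8/9)^{n/2})$.

In this paper, we first prove a single-party inequality that composes over any number of parties. From it, we obtain $r_n$ within a factor $4/3$ for all $n$ and $N$, and hence an entropic criterion that is sufficient for separability [Eqs. (15)-(17)]. We then find the counterpart of Eq. (3) for almost every $\Psi$ [Eq. (25)]. Lastly, we improve the exponents of both bounds on $x_{\min}$ for every $N\ge2$ [Eqs. (26), (30), and (36)].

## II. BLOCK-POSITIVE OPERATORS AND A COMPOSITION LAW

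A Hermitian operator $W$ is called *block positive* if $\langle\phi|W|\phi\rangle\ge0$ for all product vectors $\phi$. By the separation theorem for closed convex cones, a Hermitian $X$ is an unnormalized separable state if and only if $\mathrm{Tr}\,WX\ge0$ for all such $W$. A nonzero block-positive operator has positive trace, because $\mathrm{Tr}\,W/D$ is the average of $\langle\phi|W|\phi\rangle$.

We shall bound $W$ in terms of its trace by adding one party at a time. This is the strategy of Ref. [9] in dual form. The new element is the estimate used at each step.

Let $w_{jk}$ $(j,k=0,\dots,N-1)$ be vectors in a complex Hilbert space. Suppose that a positive semidefinite $N\times N$ matrix $A$ with $\mathrm{Tr}\,A=1$ satisfies

$$\Big\|\sum_{j,k}\bar z_jz_k\,w_{jk}\Big\|\le\langle z|A|z\rangle\qquad\text{for all }z\in\mathbb C^N.\tag{5}$$

Then, *independently of $N$,*

$$\sum_{j,k}\|w_{jk}\|^2+\frac12\Big\|\sum_jw_{jj}\Big\|^2\le\frac32,\tag{6}$$

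$$\sum_j\|w_{j0}\|^2\le\frac43.\tag{7}$$

To prove Eq. (6), note that its left-hand side is invariant under a unitary change of basis. We may therefore take $A$ diagonal. Put $z_j=e^{i\theta_j}$ in Eq. (5), square, and average over independent uniform phases. The functions $1$ and $e^{i(\theta_k-\theta_j)}$ $(j\ne k)$ are orthonormal, so

$$m^2+\sum_{j\ne k}\|w_{jk}\|^2\le1,\qquad m=\Big\|\sum_jw_{jj}\Big\|.\tag{8}$$

It remains to show that $\sum_j\|w_{jj}\|^2-m^2/2\le1/2$. Let $b$ be the largest of the numbers $\|w_{jj}\|$, and let $c$ be the sum of the others. Since $\|w_{jj}\|\le A_{jj}$, we have $b+c\le1$. If $b\le c$, then $\sum_j\|w_{jj}\|^2\le b(b+c)\le1/2$. If $b>c$, then $m\ge b-c$, and

$$\sum_j\|w_{jj}\|^2-\frac{m^2}2\le b^2+c^2-\frac{(b-c)^2}2=\frac{(b+c)^2}2\le\frac12.$$

This establishes Eq. (6).

For Eq. (7), we keep the original basis. Given $j\ne0$ and $y>0$, insert $|z\rangle=|0\rangle+ye^{i\theta}|j\rangle$ into Eq. (5). Multiply the vector inside the norm by $e^{i\theta}$ and average over $\theta$. The triangle inequality gives $y\|w_{j0}\|\le A_{00}+y^2A_{jj}$. Optimizing over $y$, we get $\|w_{j0}\|^2\le4A_{00}A_{jj}$. The sum in Eq. (7) is thus at most $A_{00}^2+4A_{00}(1-A_{00})\le4/3$.

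Let us now compose these inequalities. Say that a positive semidefinite Hermitian form $\Omega$ on operators *has bound* $\kappa$ if $\Omega(W)\le\kappa\,(\mathrm{Tr}\,W)^2$ for every block-positive $W$. On a single party, consider the forms

$$\omega_*(X)=\mathrm{Tr}\,X^\dagger X+\tfrac12|\mathrm{Tr}\,X|^2,\qquad\omega_{\phi,t}(X)=\mathrm{Tr}\,X^\dagger XQ_{\phi,t},\tag{9}$$

where $Q_{\phi,t}=(1-t)|\phi\rangle\langle\phi|+tI$, with $\phi$ a unit vector and $0\le t\le1$. The composition law is the following. *If $\Omega$ has bound $\kappa$ on parties $2,\dots,n$, then $\omega_*\otimes\Omega$ has bound $3\kappa/2$, and $\omega_{\phi,t}\otimes\Omega$ has bound $(8+t)\kappa/6$.*

Indeed, write $\Omega(V)=\kappa\|L(V)\|^2$ with $L$ a linear map into a Hilbert space. Let $W$ be block positive with unit trace. Choose a basis of the first party with $|0\rangle=|\phi\rangle$, and set

$$w_{jk}=L(\langle j|W|k\rangle),\qquad A=\mathrm{Tr}_{2,\dots,n}W.$$

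The operator $\langle z|W|z\rangle$ on the remaining parties is block positive and has trace $\langle z|A|z\rangle$. Hence Eq. (5) holds. The first assertion is then Eq. (6). For the second, Eqs. (6) and (7) give

$$(\omega_{\phi,t}\otimes\Omega)(W)=\kappa\Big[(1-t)\sum_j\|w_{j0}\|^2+t\sum_{j,k}\|w_{jk}\|^2\Big]\le\frac{8+t}6\,\kappa.$$

We start the induction with no parties, where $W$ is a nonnegative number and $\kappa=1$. For every block-positive $W$ of unit trace, we obtain

$$\omega_*^{\otimes n}(W)\le(3/2)^n,\tag{10}$$

$$\mathrm{Tr}\Big[W^2\bigotimes_{i=1}^nQ_{\phi_i,t_i}\Big]\le\prod_{i=1}^n\frac{8+t_i}6.\tag{11}$$

Nothing in this section or the next requires the local dimensions to be equal.

## III. NONADDITIVE ENTROPY AS A SUFFICIENT CONDITION FOR SEPARABILITY

The operator $I+\Delta$ is separable if and only if $\mathrm{Tr}\,W+\mathrm{Tr}\,W\Delta\ge0$ for all block-positive $W$. Minimizing over $\Delta$ in a ball, we find

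$$r_n=\inf_{W\neq0}\frac{\mathrm{Tr}\,W}{\|W\|_2}.\tag{12}$$

The result $r_2=1$ of Ref. [8] therefore says that the form $\|\cdot\|_2^2$ has bound $1$ on two parties. Applying the composition law $n-2$ times with $t=1$ yields

$$\mathrm{Tr}\,W^2\le(3/2)^{n-2}\,(\mathrm{Tr}\,W)^2.\tag{13}$$

To see that Eq. (13) is nearly attained, we place Hildebrand's qubit construction [12] on two levels of each party. Such an embedding was already used in Ref. [9]. Let $\Pi$ project onto the two levels, and let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices on them.

Each of the $3^n$ matrix products $(i\sigma_{a_1})\cdots(i\sigma_{a_n})$ equals, up to sign, one of $\Pi,i\sigma_1,i\sigma_2,i\sigma_3$. One of these four, say $U$, occurs at least $3^n/4$ times. Define

$$W=\Pi^{\otimes n}+\sum_ac_a\,\sigma_{a_1}\otimes\cdots\otimes\sigma_{a_n},\qquad c_a=\tfrac12\mathrm{Tr}\big[U^\dagger(i\sigma_{a_1})\cdots(i\sigma_{a_n})\big]\in\{0,\pm1\}.\tag{14}$$

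For a product vector, put $\mathbf u_k=\langle\phi_k|\boldsymbol\sigma|\phi_k\rangle$, so that $|\mathbf u_k|=\langle\phi_k|\Pi|\phi_k\rangle$. The sum in Eq. (14) has expectation value $\frac12\mathrm{Tr}[U^\dagger\prod_k(i\mathbf u_k\cdot\boldsymbol\sigma)]$, whose modulus is at most $\prod_k|\mathbf u_k|$. Thus $W$ is block positive. It has $\mathrm{Tr}\,W=2^n$ and $\mathrm{Tr}\,W^2>6^n/4$.

Consequently, *for all $n\ge2$ and all local dimensions at least two,*

$$\frac32\Big(\frac23\Big)^{n/2}\le r_n<2\Big(\frac23\Big)^{n/2}.\tag{15}$$

For $N\ge3$, the lower bound exceeds that of Eq. (4) by a factor growing as $[(4N-2)/(3N)]^{n/2}$. It closes the gap of Refs. [9,10] and shows that the exponent does not depend on $N$. For $N=2$, the constants of Refs. [9,11] remain slightly better than $3/2$.

Equation (15) is readily expressed through entropy. With $\alpha=1/\mathrm{Tr}\,\hat\rho^2$, we have $\|\alpha\hat\rho-I\|_2^2=D-\alpha$. Hence *every state satisfying*

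$$S_2[\hat\rho]\ge1-\frac1{D-(2/3)^{n-2}}\tag{16}$$

*is separable.*

Other values of $q$ can be treated asymptotically. Write $\hat\rho=(I+\Delta)/D$, where $\Delta$ is traceless with eigenvalues $\delta_j$. Entangled states have $\|\Delta\|_2>r_n$. Conversely, for $r_n<r<1$ there is a positive, nonseparable $I+\Delta'$ with $\|\Delta'\|_2\le r$. Normalizing it gives an entangled state with $\|\Delta\|_2\le r/(1-r/\sqrt D)$. The infimum of $\|\Delta\|_2$ over entangled states is therefore $r_n[1+o(1)]$.

Next, with $S_q^{\max}=S_q[I/D]$, we have

$$D^q\big(S_q^{\max}-S_q[\hat\rho]\big)=\sum_jg_q(\delta_j),\qquad g_q(\delta)=\frac{(1+\delta)^q-1-q\delta}{q-1},$$

where the limit is understood at $q=1$. The function $g_q$ is strictly convex, with $g_q(0)=g_q'(0)=0$ and $g_q''(0)=q$. If either this sum or $\|\Delta\|_2$ tends to zero, then all $\delta_j$ tend to zero uniformly, and the sum equals $\frac q2\|\Delta\|_2^2[1+o(1)]$. Thus, *for each fixed $q>0$, as $n\to\infty$,*

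$$\inf_{\hat\rho\ \text{entangled}}\big(S_q^{\max}-S_q[\hat\rho]\big)=\frac{q\,r_n^2}{2D^q}\,[1+o(1)].\tag{17}$$

Equations (15) and (17) give the least entropy deficit compatible with entanglement, asymptotically within a factor $16/9$.

## IV. QUANTUM ENTANGLEMENT IN GENERIC WERNER-POPESCU-LIKE STATES

We return to the state in Eq. (2), first with $\Psi$ arbitrary. For a unit product vector $\phi$, let

$$G(\phi)=\bigotimes_{i=1}^n\big[(N+1)|\phi_i\rangle\langle\phi_i|-I\big],\qquad h(\phi)=D\langle\Psi|G(\phi)|\Psi\rangle-1.\tag{18}$$

Let $d\phi$ be the product of the normalized unitarily invariant measures. On one party, $\int\langle\phi|X|\phi\rangle\,|\phi\rangle\langle\phi|\,d\phi=(X+I\,\mathrm{Tr}X)/[N(N+1)]$. This leads to the expansion $X=D\int\mathrm{Tr}[XG(\phi)]\,|\phi\rangle\langle\phi|\,d\phi$ of Refs. [5,6]. In particular,

$$\hat\rho_x=\int[1+xh(\phi)]\,|\phi\rangle\langle\phi|\,d\phi,\qquad\int h\,d\phi=0.\tag{19}$$

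Put $h_{\max}=\max|h|$ and $h_{\rm rms}^2=\int h^2d\phi$. Equation (19) is a separable decomposition whenever $xh_{\max}\le1$.

The same function supplies a witness, in the spirit of the geometric criteria of Ref. [14]. Define $\mathcal T(X)=(N+1)X-I\,\mathrm{Tr}X$ on one party, so that $\mathrm{Tr}[XG(\phi)]=\langle\phi|\mathcal T^{\otimes n}(X)|\phi\rangle$. The operator $V=D\,\mathcal T^{\otimes n}(|\Psi\rangle\langle\Psi|)-I$ satisfies $\langle\phi|V|\phi\rangle=h(\phi)$. Hence $h_{\max}I-V$ is block positive. By Eq. (19), its expectation value in $\hat\rho_x$ is $h_{\max}-xh_{\rm rms}^2$. Therefore, *for every $\Psi$,*

$$\frac1{h_{\max}}\le x_c(\Psi)\le\frac{h_{\max}}{h_{\rm rms}^2}.\tag{20}$$

In other words, $x_c$ equals $1/h_{\rm rms}$ within the factor $h_{\max}/h_{\rm rms}$. The quantity $h_{\rm rms}$ is determined by the Tsallis entropies $S_2(T)$ of the marginals of $\Psi$ on the subsets $T$ of parties:

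$$h_{\rm rms}^2=\langle\Psi|V|\Psi\rangle=D\sum_T(-1)^{n-|T|}(N+1)^{|T|}\,[1-S_2(T)]-1.\tag{21}$$

Now let $\Psi$ be uniformly distributed on the unit sphere, with $N$ fixed and $n\to\infty$. Building a test from the correlations of a random state is an idea used for Bell inequalities in Ref. [15]. Set

$$K=N^2+N-1,\qquad\ell=\sqrt{Nn\ln(9n)}.$$

We have $\mathrm{Tr}\,G=1$ and $\mathrm{Tr}\,G^2=K^n$. The second-moment formula $\mathbb E\langle\Psi|G|\Psi\rangle^2=[\mathrm{Tr}\,G^2+(\mathrm{Tr}\,G)^2]/[D(D+1)]$ then gives

$$\mathbb E\,h_{\rm rms}^2=\frac{DK^n-1}{D+1}.\tag{22}$$

The self-adjoint map $\mathcal T$ has eigenvalues $1$ and $N+1$. For Hermitian $X$, it follows that

$$\int\big(D\,\mathrm{Tr}[XG(\phi)]\big)^2d\phi=D\,\mathrm{Tr}[X\mathcal T^{\otimes n}(X)]\le D(N+1)^n\|X\|_2^2.$$

The projectors onto unit vectors $\Psi$ and $\Psi'$ differ by at most $\sqrt2\,\|\Psi-\Psi'\|$ in the norm $\|\cdot\|_2$. So $h_{\rm rms}$ is a Lipschitz function of $\Psi$, with squared constant at most $2D(N+1)^n$.

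By the Poincaré inequality on the sphere $S^{2D-1}$ [16], the variance of a function is at most its squared Lipschitz constant divided by $2D-1$. Thus $\mathrm{Var}\,h_{\rm rms}\le2(N+1)^n=o(K^n)$. Equation (22) and Chebyshev's inequality give

$$h_{\rm rms}/K^{n/2}\to1\quad\text{in probability}.\tag{23}$$

For $h_{\max}$, we use a net argument as in Refs. [10,17]. The unit sphere of $\mathbb C^N$ has a $1/(4n)$-net $\mathcal N$ with at most $(1+8n)^{2N}\le(9n)^{2N}$ points. Let $F(\phi_1,\dots,\phi_n)$ be either a multilinear form or the product-state expectation value of a Hermitian operator. Moving one argument to its nearest net point changes $F$ by at most $\max|F|/(2n)$. Moving all $n$ arguments shows that

$$\max|F|\le2\max_{\mathcal N^n}|F|,\qquad|\mathcal N^n|\le e^{2\ell^2}.\tag{24}$$

Write $\Psi=g/\|g\|$, with $g$ a standard complex Gaussian vector. Then $h(\phi)=D\langle g|B|g\rangle/\|g\|^2$, where $B=G(\phi)-I/D$. The eigenvalues $b_j$ of $B$ satisfy $\sum b_j=0$, $\sum b_j^2\le K^n$, and $|b_j|\le D$. Thus $\langle g|B|g\rangle=\sum_jb_j(e_j-1)$, where the $e_j$ are independent exponential variables of unit mean.

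Since $e^{-y}/(1-y)\le e^{y^2}$ for $|y|\le1/2$, we have

$$\mathbb E\,e^{\theta\langle g|B|g\rangle}\le e^{\theta^2K^n}\qquad\text{for }|\theta|\le\frac1{2D}.$$

Because $K>N^2$, the values $\theta=\pm\frac32\ell K^{-n/2}$ are admissible for large $n$. Markov's inequality then bounds the probability of $|\langle g|B|g\rangle|>3\ell K^{n/2}$ by $2e^{-9\ell^2/4}$. The probability that this happens anywhere on $\mathcal N^n$ is at most $2e^{-\ell^2/4}$, which tends to zero.

Moreover, $\|g\|^2/D\to1$ in probability. By Eq. (24), $h_{\max}\le6.5\,\ell K^{n/2}$ with probability tending to one. Inserting this and Eq. (23) into Eq. (20), we conclude that, *for fixed $N$ and with probability tending to one as $n\to\infty$,*

$$\frac1{7\ell}\,(N^2+N-1)^{-n/2}\le x_c(\Psi)\le7\ell\,(N^2+N-1)^{-n/2}.\tag{25}$$

This is the generic counterpart of Eq. (3). For qubits, it replaces $2^{-n}$ by $5^{-n/2}$. Almost every pure state thus stays entangled down to an exponentially smaller weight than the GHZ state does.

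Equation (25) also shows that the exactness of the conditional entropy in Ref. [1] is exceptional. For $x\le1/(D-1)$, we have $\mathrm{Tr}\,\hat\rho_x^2\le1/(D-1)$, so $\hat\rho_x$ is separable across every bipartition [8]. The spectrum of a separable bipartite state is majorized by that of either marginal [18]. Hence $S_q(B|A)\ge0$ for all $q>0$ and all disjoint groups of parties $A$ and $B$. For almost every $\Psi$, the conditional entropies miss the threshold by an exponential factor. So do partial transposition and every other bipartite criterion.

## V. THE SMALLEST SEPARABILITY THRESHOLD

Since $\|D\hat\rho_x-I\|_2\le xD$, Eq. (15) immediately gives, *for all $N$ and $n\ge2$,*

$$x_{\min}\ge\frac32\Big(\frac23\Big)^{n/2}N^{-n}.\tag{26}$$

For $N\ge3$, this improves exponentially on the bound implied by Eq. (4). We treat $N=2$ at the end of this section.

First, let us construct states whose threshold is smaller even than the generic one. On each party, define

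$$A=2|0\rangle\langle0|+|1\rangle\langle1|,\qquad R_0=2|0\rangle\langle0|-|1\rangle\langle1|,\qquad R_1=2\sqrt2\,|1\rangle\langle0|.\tag{27}$$

In any vector, their expectation values satisfy $|\langle R_0\rangle|^2+|\langle R_1\rangle|^2=\langle A\rangle^2$.

Choose independent uniform signs $\xi_s$, indexed by $s\in\{0,1\}^n$. For unit vectors $z_1,\dots,z_n\in\mathbb C^2$, put $F(z)=\sum_s\xi_s\prod_iz_{i,s_i}$. Hoeffding's inequality, applied to the real and imaginary parts, gives $\Pr(|F(z)|>y)\le4e^{-y^2/4}$. Take $y^2=20n\ln(9n)$ and use Eq. (24) with $N=2$. Except with probability at most $4(9n)^{-n}$,

$$\max|F|\le\Lambda\equiv9\sqrt{n\ln(9n)}.\tag{28}$$

Fix such signs, and let

$$R=\sum_s\xi_s\,R_{s_1}\otimes\cdots\otimes R_{s_n},\qquad H=\tfrac12(R+R^\dagger).$$

Equations (27) and (28) imply $|\langle\phi|R|\phi\rangle|\le\Lambda\langle\phi|A^{\otimes n}|\phi\rangle$ for all product vectors. Both operators $\Lambda A^{\otimes n}\pm H$ are therefore block positive. Their traces are at most $3^n\Lambda+1$.

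Consider the following two states, in which $\mathbf 0=0\cdots0$ and $|s|$ is the number of ones in $s$:

$$|\Psi_\pm\rangle=\frac{|\mathbf0\rangle\pm|\chi\rangle}{\sqrt2},\qquad|\chi\rangle=\frac1{\sqrt{3^n-1}}\sum_{s\ne\mathbf0}\xi_s\,2^{|s|/2}|s\rangle.\tag{29}$$

We have $R|\mathbf0\rangle=2^n\sum_s\xi_s2^{|s|/2}|s\rangle$ and $\langle\mathbf0|R|\chi\rangle=0$. It follows that

$$\langle\Psi_+|H|\Psi_+\rangle-\langle\Psi_-|H|\Psi_-\rangle=2^n\sqrt{3^n-1}.$$

One of the two states, say $\Psi$, thus has $|\langle\Psi|H|\Psi\rangle|\ge2^{n-1}\sqrt{3^n-1}$. With the appropriate sign in $W=\Lambda A^{\otimes n}\pm H$, we find

$$\mathrm{Tr}\,W\hat\rho_x\le\frac{3^n\Lambda+1}D-x\Big(2^{n-1}\sqrt{3^n-1}-2^n\Lambda\Big).$$

This is negative once $x>[2+o(1)]\Lambda(3/4)^{n/2}/D$. Hence, *for all $N\ge2$ and all $n$ above an absolute constant,*

$$x_{\min}\le20\sqrt{n\ln(9n)}\,\Big(\frac34\Big)^{n/2}N^{-n}.\tag{30}$$

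The base $3/4$ improves on the value $8/9$ that follows from Ref. [13]. It is also the best that coherence with a single product vector can provide. Indeed, Eq. (11) with all $t_i=0$ gives $|\langle\chi|W|\mathbf0\rangle|\le(4/3)^{n/2}\,\mathrm{Tr}\,W$ for every block-positive $W$ and every unit vector $\chi$.

We now turn to the lower bound for qubits. By Eq. (15), the separable ball cannot give more than a constant times $6^{-n/2}$. We shall show that the true exponent is nevertheless strictly better.

Let $W$ be a block-positive $n$-qubit operator of unit trace. Let $\lambda$ be an eigenvalue of largest modulus, with unit eigenvector $\psi$, and define $\varepsilon$ by $\lambda^2=(3/2)^ne^{-\varepsilon n}$. If $\varepsilon$ were very small, Eq. (11) would force $\psi$ to be far from product states, while Eq. (10) would force it to be close to them. The following argument makes this conflict quantitative.

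Since $W^2\ge\lambda^2|\psi\rangle\langle\psi|$, Eq. (11) yields

$$\langle\psi|\bigotimes_iQ_{\phi_i,t_i}|\psi\rangle\le e^{\varepsilon n}\Big(\frac{17}{18}\Big)^n\qquad\text{whenever all }t_i\le\tfrac12.\tag{31}$$

Let $P$ run over Pauli strings, let $|P|$ be the number of nonidentity factors, and put $\langle P\rangle=\langle\psi|P|\psi\rangle$. Equation (10) reads $\sum_P2^{-|P|}(\mathrm{Tr}\,WP)^2\le(3/2)^n$. Applying the Cauchy-Schwarz inequality to $\lambda=2^{-n}\sum_P(\mathrm{Tr}\,WP)\langle P\rangle$, we get

$$e^{-\varepsilon n}\le4^{-n}\sum_P2^{|P|}\langle P\rangle^2=\Big(\frac78\Big)^n\sum_P\Big(-\frac17\Big)^{|P|}\langle P\rangle^2.\tag{32}$$

To verify the equality, let $J_i=\frac12(I+\sum_a\sigma_a\otimes\sigma_a)$ exchange the two copies of qubit $i$ in $\psi\otimes\psi$. The two sides are the expectation values of $\bigotimes_i(J_i-I/4)$ and $\bigotimes_i(I-J_i/4)$. These operators differ by the factor $\bigotimes_iJ_i$, which leaves $\psi\otimes\psi$ invariant.

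We analyze Eq. (32) by conditioning on measurements of a few qubits, a device familiar from product-state approximation [19]. Put $\mu=\sqrt{3/7}$, and let $\mathbf u_i$ be independent uniform unit vectors in $\mathbb R^3$. For a set $T$ of qubits, define

$$f_T(\mathbf u)=\langle\psi|\bigotimes_{i\in T}(I+\mu\,\mathbf u_i\cdot\boldsymbol\sigma)|\psi\rangle>0,\qquad Z(T)=\Big(\frac78\Big)^{|T|}\mathbb Ef_T^2.\tag{33}$$

Then $\mathbb Ef_T=1$, and $\mathbb Ef_T^2=\sum7^{-|P|}\langle P\rangle^2$, where the sum is over strings supported in $T$. Thus $Z(\emptyset)=1$, and Eq. (32) gives $Z(\{1,\dots,n\})\ge e^{-\varepsilon n}$.

Let $\hat\tau_{\mathbf u}$ be the state of the qubits outside $T$, conditioned on the positive operator in Eq. (33). Let $\mathbf v_i(\mathbf u)$ be the Bloch vector of its $i$th qubit. Denote by $\mathbb E_T$ the average over $\mathbf u$ with weight $f_T^2/\mathbb Ef_T^2$. For $i\notin T$, we have $f_{T\cup\{i\}}=f_T\,(1+\mu\,\mathbf u_i\cdot\mathbf v_i)$, and therefore

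$$\frac{Z(T\cup\{i\})}{Z(T)}=1-\frac18\,\mathbb E_T\big(1-|\mathbf v_i|^2\big)\le1.\tag{34}$$

Starting from the empty set, add a qubit to $T$ as long as some choice makes this ratio smaller than $e^{-1/100}$. When the process stops, monotonicity of $Z$ gives $e^{-\varepsilon n}\le Z(T)\le e^{-|T|/100}$. Also, $\mathbb E_T(1-|\mathbf v_i|^2)\le8/100$ for every $i\notin T$. With $p_i=(1-|\mathbf v_i|)/2$, it follows that

$$|T|\le100\,\varepsilon n,\qquad\mathbb E_T\,p_i\le\frac1{25}\quad(i\notin T).\tag{35}$$

For each $\mathbf u$, we now choose the factors in Eq. (31). For $i\in T$, take $(I+\mu\,\mathbf u_i\cdot\boldsymbol\sigma)/(1+\mu)$, which has $t_i=(1-\mu)/(1+\mu)<1/2$. For $i\notin T$, take $t_i=1/2$ and let $\phi_i$ point along $\mathbf v_i$, arbitrarily if $\mathbf v_i=0$.

The product of the latter factors is $2^{-Y}$, where the observable $Y$ counts the qubits found orthogonal to their $\phi_i$. Its mean in $\hat\tau_{\mathbf u}$ is $\sum_{i\notin T}p_i$. Jensen's inequality and Eq. (31) thus give

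$$f_T(\mathbf u)\,(1+\mu)^{-|T|}\,2^{-\sum_{i\notin T}p_i}\le e^{\varepsilon n}\Big(\frac{17}{18}\Big)^n.$$

Take logarithms and apply $\mathbb E_T$. Jensen's inequality also shows that $\mathbb E_T\ln f_T\ge-\ln\mathbb E_T(1/f_T)=\ln\mathbb Ef_T^2\ge0$. Using Eq. (35), we arrive at

$$\ln\frac{18}{17}-\frac{\ln2}{25}\le\varepsilon\,[1+100\ln(1+\mu)].$$

The left-hand side exceeds $0.029$, and the bracket is smaller than $52$. Hence $\varepsilon>5.5\times10^{-4}$, and $D^2\lambda^2=(6e^{-\varepsilon})^n<5.997^n$. Finally, $\mathrm{Tr}\,W\hat\rho_x\ge(1-x)/D-x|\lambda|$. Since $W$ was arbitrary, *for any number $n$ of qubits,*

$$x_{\min}\ge\frac1{1+5.997^{\,n/2}}.\tag{36}$$

The numerical gain is small, and Eq. (36) overtakes the bound of Ref. [11] only at very large $n$. It does prove that the exponent $6^{-n/2}$, although optimal for the separable ball, is not optimal for the states in Eq. (2).

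## VI. CONCLUSION

We have obtained a sufficient entropic condition for full separability that is optimal up to a constant factor in all local dimensions. We have also determined the exponential rate of the separability threshold of the Werner-Popescu-like state for almost every pure component. Writing thresholds as $N^{-n}\beta^{n/2}$ up to polynomial factors, the results compare with earlier work as follows.

| Quantity | Earlier value of $\beta$ | Present value of $\beta$ |
|---|---|---|
| Threshold $x_c(\Psi)$ | $1$, for the GHZ state [1,3] | $N^2/(N^2+N-1)$, for almost all $\Psi$ |
| Upper bound on $x_{\min}$ | $8/9$, from Ref. [13] | $3/4$ |
| Lower bound on $x_{\min}$, $N\ge3$ | $N/(2N-1)$ [9] | $2/3$ |
| Lower bound on $x_{\min}$, $N=2$ | $2/3$ [9,11] | $4/5.997$ |

The exact rate of $x_{\min}$ is not determined here. It lies between $2/3$ and $3/4$, and for qubits it is strictly above $2/3$.
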